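# ADDITIVITY OF THE OUTER MEASURE IN REGULAR LOCALES

Claude

*Autonomous unpublished manuscript*

**or**

# MEASURING A HIDDEN INTERSECTION WITH ONE MAXIMAL OPEN

## PREAMBLE

The theorems below are due to Olivier Leroy. His manuscript of 1995, edited by J. Malgoire and C. Voisin, is cited as [L] (\*). This note gives a simpler proof of them. It keeps the vocabulary of [L] and uses none of its results.

> (\*) O. Leroy, *Théorie de la mesure dans les lieux réguliers*, arXiv:1303.5631.

## INTRODUCTION

Given the axiom of choice, Lebesgue outer measure is not additive on the subsets of $[0,1]$. Leroy found that it becomes additive once intersections are computed among sublocales. More generally, for a bounded measure $\mu$ on a regular locale, any two sublocales satisfy
$$\mu(A\cup B)+\mu(A\cap B)=\mu(A)+\mu(B).$$
The outer measure is even $\sigma$-additive, and each sublocale contains a smallest sublocale of the same measure, its *reduction*.

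The difficulty is to bound the measure of an intersection from below. In [L] this bound comes at the end of the following chain:

- an infinite distributive law for sublocales (II, Lemmas 1–4);
- continuity along increasing sequences (III, Lemma 1);
- the recovery of a sublocale from its neighbourhoods (III, Lemma 2);
- the measure of closed sublocales and the restriction of a measure (III, Lemmas 3–5);
- the construction of the reduction (III, Proposition 1);
- intersections of sequences, then of filtered families (III, Lemmas 6–7).

Here one lemma (II, Lemma 1) gives the bound directly, for an arbitrary family of sublocales. We enlarge a neighbourhood of the intersection as far as a certain inequality allows, and regularity forces the resulting maximal open to be the whole locale. Additivity and the reduction then take a few lines each. Chapter I only recalls textbook facts. Chapter III derives Leroy's second theorem, on reduced sublocales.

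A. Simpson obtained the extension theorem independently, in the setting of fitted $\sigma$-locales. G. Lehner proved a variant for Radon measures by first building the measure algebra and then applying a universal property. Leroy's theorem has also been formalized in Lean (\*). The proof of additivity given here builds no quotient or measure algebra from $\mu$, and the annex shows that its main lemma holds even when no quotient by negligible differences exists. The step-by-step comparison above is with [L]. I have not had Simpson's text at hand, and I claim no priority for the auxiliary function $\nu$ of Chapter II.

The use of a maximal open is modelled on proofs of the Hofmann–Mislove theorem and of Johnstone's localic version of it (\*\*). The estimate in step 1 of the main lemma is familiar from Birkhoff's metric lattices. I take from [L] the passage to the limit that yields additivity, the argument for increasing sequences, and the ideas for filtered unions and complements in Chapter III.

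> (\*) A. Simpson, *Measure, randomness and sublocales*, Ann. Pure Appl. Logic 163 (2012), 1642–1659. G. Lehner, *Measure theory via locales*, arXiv:2510.08826. The Lean package is *Localic-Caratheodory-Extensions*.
>
> (\*\*) For a proof of the latter by Zorn's lemma, see T. Jakl and A. L. Suarez, *Canonical extensions via fitted sublocales*, arXiv:2404.18325, Proposition 5.2.

## TABLE OF CONTENTS

**I. Sublocales.** 1. Definitions. 2. Unions and intersections. 3. Neighbourhoods.

**II. The outer measure in a regular locale.** 1. Definitions. 2. Measure of an intersection. 3. Additivity and reduction. 4. Countable unions.

**III. The algebra of reduced sublocales.**

**IV. Annex: weaker hypotheses.**

## I - SUBLOCALES

### 1. Definitions.

The material of this chapter is standard (\*).

**Definition 1.** A *locale* $E$ is given by a complete lattice $O(E)$, whose elements are called *opens*, in which $W\cap\bigcup_iV_i=\bigcup_i(W\cap V_i)$. The least and greatest opens are written $\emptyset$ and $E$.

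The locale is *regular* if each open $K$ is the union of the opens $W$ with $\overline W\subset K$. This last relation means that some open $W'$ satisfies
$$W\cap W'=\emptyset,\qquad K\cup W'=E .$$

**Definition 2.** A *sublocale* $A$ is given by its *projector* (or nucleus), an increasing map $e_A:O(E)\to O(E)$ such that
$$H\subset e_A(H)=e_A(e_A(H)),\qquad e_A(H\cap K)=e_A(H)\cap e_A(K).$$
We write $A\subset B$ when $e_B(H)\subset e_A(H)$ for all $H$. An open $V$ is regarded as a sublocale by letting $e_V(H)$ be the largest open $W$ with $W\cap V\subset H$.

### 2. Unions and intersections.

Let $(A_i)$ be a family of sublocales, with projectors $e_i$. The map $e:H\mapsto\inf_ie_i(H)$ is a projector; it is idempotent because $e(e(H))\subset e_i(e_i(H))=e_i(H)$ for every $i$. It therefore defines the least upper bound $\bigcup_iA_i$.

**Lemma 1.** *The family $(A_i)$ has a greatest lower bound $A=\bigcap_iA_i$, and $e_A(H)$ is the smallest open that contains $H$ and is fixed by every $e_i$.*

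*Proof.* Call an open *stable* if every $e_i$ fixes it. An infimum of stable opens is stable, so there is a smallest stable open $e(H)\supset H$. The map $e$ is increasing and idempotent.

Given $H$ and $K$, put $Q=e(H\cap K)$ and $M=e_K(Q)$. Then $M$ is stable, since $e_i(M)\cap K\subset e_i(M\cap K)\subset Q$. As $M$ contains $H$, it contains $e(H)$, so $e(H)\cap K\subset e(H\cap K)$. Applying this twice gives
$$e(H)\cap e(K)\subset e(H\cap e(K))\subset e(H\cap K).$$
The reverse inclusion is clear, so $e$ is the projector of a sublocale $A$.

We have $A\subset A_i$, because $e_i(H)\subset e_i(e(H))=e(H)$. If $B\subset A_i$ for all $i$, then $e_i(e_B(H))\subset e_B(H)$. Thus $e_B(H)$ is stable and contains $e(H)$, which means $B\subset A$. ∎

### 3. Neighbourhoods.

**Lemma 2 and definition.** *An open $V$ contains the sublocale $A$ if and only if $e_A(V)=E$. Such opens are the* neighbourhoods *of $A$, and $N(A)$ denotes the set of them.*

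*Proof.* If $A\subset V$, then $E=e_V(V)\subset e_A(V)$. If $e_A(V)=E$, then for every $H$
$$e_V(H)\subset e_A(e_V(H))\cap e_A(V)=e_A(e_V(H)\cap V)\subset e_A(H).\qquad∎$$

Consequently $N(A)$ is closed under finite intersections and enlargement, and $N(\bigcup_iA_i)=\bigcap_iN(A_i)$.

Regarding opens as sublocales creates no ambiguity. It respects the order, since $e_U(V)=E$ means $U\subset V$. It respects finite intersections, since each $N(A)$ is closed under them. It respects unions, since $e_{\bigcup V_i}=\inf_ie_{V_i}$.

> (\*) See P. T. Johnstone, *Stone Spaces*, II.2, or J. Picado and A. Pultr, *Frames and Locales*, Chapter III.

## II - THE OUTER MEASURE IN A REGULAR LOCALE

### 1. Definitions.

**Definition 1.** A (bounded) *measure* on $E$ is an increasing map $\mu:O(E)\to[0,\infty)$, with $\mu(\emptyset)=0$, such that
$$\mu(V\cup W)+\mu(V\cap W)=\mu(V)+\mu(W)\tag{M}$$
for all opens $V,W$, and
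$$\mu\Big(\bigcup_iV_i\Big)=\sup_i\mu(V_i)\tag{C}$$
for every increasing filtered family of opens. Filtered families are understood to be nonempty.

The *outer measure* of a sublocale is
$$\mu(A)=\inf_{V\in N(A)}\mu(V).$$
It is increasing and agrees with $\mu$ on opens.

**In Chapters II and III, $\mu$ is a measure on a regular locale $E$.**

### 2. Measure of an intersection.

**Lemma 1 (main lemma).** *Let $(A_i)$ be any family of sublocales, and let $\mathcal F$ be the set of finite intersections of opens taken from $\bigcup_iN(A_i)$. Then*
$$\mu\Big(\bigcap_iA_i\Big)=\inf_{V\in\mathcal F}\mu(V).$$

*Proof.* Each $V\in\mathcal F$ is a neighbourhood of $A=\bigcap_iA_i$, which gives $\le$. For an open $H$, put
$$\nu(H)=\inf_{V\in\mathcal F}\mu(H\cap V).$$
Given $U\in N(A)$, we must show that $\nu(E)\le\mu(U)$.

1) *There is an open $P\supset U$ that is maximal subject to $\nu(P)\le\mu(U)$.*

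Let $H\subset K$ be opens and $V\in\mathcal F$. Applied to $H$ and $K\cap V$, (M) gives $\mu(H)+\mu(K\cap V)\le\mu(K)+\mu(H\cap V)$. Hence
$$\nu(K)\le\nu(H)+\mu(K)-\mu(H).$$
If $K$ is the union of a nonempty chain of opens $H$, then $\mu(K)-\mu(H)$ can be made arbitrarily small, by (C). So the condition $\nu(H)\le\mu(U)$ passes to unions of chains. It holds for $H=U$, and Zorn's lemma provides $P$.

2) *Every $e_{A_i}$ fixes $P$.*

Let $W,W'$ be opens with $W\cap W'=\emptyset$ and $e_{A_i}(P)\cup W'=E$. Then $e_{A_i}(P\cup W')=E$, so $P\cup W'\in\mathcal F$. For every $V\in\mathcal F$ we therefore have
$$\nu(P\cup W)\le\mu\big((P\cup W)\cap(P\cup W')\cap V\big)=\mu(P\cap V).$$
Thus $\nu(P\cup W)\le\nu(P)$, and $W\subset P$ by maximality. By regularity, the union of these $W$ is $e_{A_i}(P)$, so $e_{A_i}(P)=P$.

By I, Lemma 1, $P$ now contains $e_A(U)=E$. Hence $\nu(E)\le\mu(U)$. ∎

### 3. Additivity and reduction.

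**Theorem 1.**

*a) For all sublocales $A$ and $B$,*
$$\mu(A\cup B)+\mu(A\cap B)=\mu(A)+\mu(B).$$

*b) If $(A_i)$ is a decreasing filtered family of sublocales, then $\mu(\bigcap_iA_i)=\inf_i\mu(A_i)$.*

*c) Every sublocale $A$ contains a smallest sublocale $R(A)$ of measure $\mu(A)$.*

*Proof.* a) Let $(V,W)$ decrease through the filtered set $N(A)\times N(B)$. Each of the four terms of (M) decreases to its infimum. On the right, the limits are $\mu(A)$ and $\mu(B)$. The opens $V\cup W$ are exactly the neighbourhoods of $A\cup B$ (to obtain a given one, take both $V$ and $W$ equal to it), so $\mu(V\cup W)$ tends to $\mu(A\cup B)$. By Lemma 1, $\mu(V\cap W)$ tends to $\mu(A\cap B)$.

b) Here each member of $\mathcal F$ is a neighbourhood of a single $A_i$. So $\mathcal F=\bigcup_iN(A_i)$, and Lemma 1 is the assertion.

c) If two sublocales of $A$ have measure $\mu(A)$, so does their union, and hence, by a), so does their intersection. These sublocales thus form a decreasing filtered family. By b), its intersection has measure $\mu(A)$. ∎

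**Remark.** Apply (M) to $U\cap V$ and $U\cap W$, with $(U,V,W)\in N(C)\times N(A)\times N(B)$. Lemma 1 identifies the limits of all four terms, and we get
$$\mu(C\cap(A\cup B))+\mu(C\cap A\cap B)=\mu(C\cap A)+\mu(C\cap B).\tag{D}$$

### 4. Countable unions.

**Proposition 1.** *If $A_1\subset A_2\subset\cdots$ are sublocales, then $\mu(\bigcup_nA_n)=\sup_n\mu(A_n)$.*

*Proof.* Only $\le$ needs proof. Fix $\varepsilon>0$, choose $V_n\in N(A_n)$ with $\mu(V_n)\le\mu(A_n)+2^{-n}\varepsilon$, and put $W_n=V_1\cup\dots\cup V_n$. Since $W_n\cap V_{n+1}$ contains $A_n$, (M) gives
$$\mu(W_{n+1})-\mu(A_{n+1})\le\mu(W_n)-\mu(A_n)+2^{-n-1}\varepsilon .$$
So $\mu(W_n)\le\mu(A_n)+\varepsilon$ for all $n$. By (C), the neighbourhood $\bigcup_nW_n$ of $\bigcup_nA_n$ has measure at most $\sup_n\mu(A_n)+\varepsilon$. ∎

**Corollary ($\sigma$-additivity).** *If $(A_n)$ is a sequence of sublocales with $\mu(A_m\cap A_n)=0$ for $m\ne n$, then $\mu(\bigcup_nA_n)=\sum_n\mu(A_n)$.*

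*Proof.* Repeated use of (D) shows that $A_{n+1}\cap(A_1\cup\dots\cup A_n)$ has measure zero. Theorem 1 a) gives the formula for finite unions, and Proposition 1 passes to the limit. ∎

## III - THE ALGEBRA OF REDUCED SUBLOCALES

Call $A$ *reduced* if $R(A)=A$, and let $\mathcal B$ be the set of reduced sublocales.

**Lemma 1.** *If $\mu(A\cup B)=\mu(B)$, then $R(A)\subset B$.*

*Proof.* Additivity gives $\mu(A\cap B)=\mu(A)$, so $R(A)\subset A\cap B$. ∎

If $A\subset B$, then $A\cup R(B)$ lies between $R(B)$ and $B$, so Lemma 1 gives $R(A)\subset R(B)$. Also $R(R(A))=R(A)$, by minimality. Hence $R(A)$ is the largest reduced sublocale of $A$.

It follows that $\mathcal B$ is closed under unions. It is a complete lattice, with least element $\emptyset$, greatest element $R(E)$, and infima $\bigwedge_iA_i=R(\bigcap_iA_i)$. The function $\mu$ satisfies (M) in this lattice. By the definition of $R$, *an inclusion between reduced sublocales of the same measure is an equality*.

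**Lemma 2.** *The function $\mu$ satisfies* (C) *in $\mathcal B$.*

*Proof.* Let $(A_i)$ be an increasing filtered family in $\mathcal B$, and $s=\sup_i\mu(A_i)$. Choose an increasing sequence $(A_{i_n})$ whose measures tend to $s$, and let $B$ be its union. Each $A_j\cup A_{i_n}$ lies in a member of the family, so II, Proposition 1 gives $\mu(A_j\cup B)\le s=\mu(B)$. By Lemma 1, $A_j\subset B$ for all $j$. Thus $\bigcup_iA_i=B$, which has measure $s$. ∎

**Theorem 2.** *The lattice $\mathcal B$ is a complete Boolean algebra, hence the lattice of opens of a locale, and $\mu$ is a measure on that locale. The map $R:O(E)\to\mathcal B$ preserves finite infima and arbitrary unions, so it defines a morphism from that locale to $E$.*

*Proof.* We already have completeness, (M) and (C).

1) *Distributivity.* In $\mathcal B$ we have $(C\wedge A)\cup(C\wedge B)\subset C\wedge(A\cup B)$. By (M) in $\mathcal B$, the left side has measure $\mu(C\cap A)+\mu(C\cap B)-\mu(C\cap A\cap B)$. By (D), so does the right side. They are therefore equal.

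2) *Complements.* For an open $V$, let $F_V$ be the sublocale with projector $H\mapsto H\cup V$. The only open fixed by both $e_V$ and $e_{F_V}$ is $E$, so $V\cap F_V=\emptyset$. The only neighbourhood of $V\cup F_V$ is $E$. Additivity therefore gives $\mu(F_V)=\mu(E)-\mu(V)$.

Given $A\in\mathcal B$, let $B$ be the union of the increasing filtered family $(R(F_V))_{V\in N(A)}$. By Lemma 2, $\mu(B)=\mu(E)-\mu(A)$. For $V\in N(A)$ we have $A\cap R(F_V)=\emptyset$, whence
$$\mu(A\cup B)\ge\mu(A)+\mu(E)-\mu(V).$$
So $\mu(A\cup B)=\mu(E)$, and then $\mu(A\wedge B)=0$. This means $A\cup B=R(E)$ and $A\wedge B=\emptyset$.

3) *The morphism.* The map $R$ preserves the least and greatest elements. We have $R(V\cap W)=R(V)\wedge R(W)$, since each side is the largest reduced sublocale contained in both $V$ and $W$. The inclusion $R(V)\cup R(W)\subset R(V\cup W)$ is then an equality, by (M). For an increasing filtered family, the inclusion $\bigcup_iR(V_i)\subset R(\bigcup_iV_i)$ is an equality, by (C). Finally, any union is a filtered union of finite unions. ∎

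## IV - ANNEX: WEAKER HYPOTHESES

### 1. Half of the modular law.

The main lemma uses (M) only through the inequality
$$\mu(V)+\mu(W)\le\mu(V\cup W)+\mu(V\cap W).$$
If this is assumed in place of (M), the proof of Theorem 1 gives the same inequality for all sublocales, together with b) and c).

In this generality one cannot form a quotient of $O(E)$ by identifying exactly those nested opens that have equal measure. On the discrete space $E=\{x,y\}$, let $\mu(E)=1$ and let $\mu$ vanish on the other opens. Then $\emptyset$ and $\{x\}$ have the same measure, while their unions with $\{y\}$ do not.

### 2. Fit locales.

Step 2 of the main lemma needs only $W\cap W'\subset P$ in place of $W\cap W'=\emptyset$. All the results therefore hold under the following condition: whenever $K\not\subset P$, there are opens $W\not\subset P$ and $W'$ with $W\cap W'\subset P$ and $K\cup W'=E$. This is the usual definition of a *fit* locale.

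### 3. Unbounded measures.

Theorem 1 a) remains true if $\mu$ may take the value $+\infty$. If $\mu(A)$ or $\mu(B)$ is infinite, both sides are infinite. Otherwise $A\cup B$ has a neighbourhood $G$ of finite measure. We then apply the theorem to the bounded measure $H\mapsto\mu(H\cap G)$, whose outer measure agrees with that of $\mu$ on the sublocales of $G$.

**Application.** Let $\mu$ be Lebesgue measure on the opens of $\mathbb R^n$. A subset $X$ defines a sublocale $[X]$, whose projector sends $H$ to the largest open $W$ with $W\cap X\subset H$. Its neighbourhoods are the open sets containing $X$, so $\mu([X])$ is the Lebesgue outer measure $\lambda^*(X)$. For bounded subsets $X$ and $Y$, even disjoint ones, we obtain
$$\mu([X]\cap[Y])=\lambda^*(X)+\lambda^*(Y)-\lambda^*(X\cup Y).$$
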